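# Dirac Fermions with a Random Mass on a Two-Dimensional Lattice: Non-Vanishing Density of States without Sublattice Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** The average density of states of two-dimensional lattice Dirac fermions with a random mass is studied at zero energy. It is known to be positive for discretizations with a sublattice symmetry, and it is commonly expected to vanish at weak disorder once this symmetry is broken. A positive lower bound is proved for every finite-range discretization in class D whose hopping connects the lattice, is invertible and conserves no spinor direction. For a Gaussian mass the bound holds at every mean $\mu$ and every variance $g>0$, and for $g\le1$ it reads $\exp[-C(1+\mu^2)/g]$. The result covers the next-nearest neighbor discretization and Hamiltonians with a single node, including their critical points.

## I. Introduction

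Two-dimensional Dirac fermions with a random mass describe the random-bond Ising model [1] and disordered superconductors of symmetry class D [2,3]. Both are lattice systems, and it has been disputed whether the average density of states (DOS) at $E=0$ depends on the way the Dirac operator is put on the lattice. For the nearest neighbor difference operator the DOS is positive [4]. Bocquet, Serban and Zirnbauer [5] attributed this to a sublattice symmetry, which turns the mass into a scalar potential and changes the symmetry class. For a single fermion in class D they concluded from the renormalization group (RG) that the DOS vanishes at $E=0$.

Ziegler [6] replied that the non-zero DOS should survive a change of the discretization. His evidence was a bound for a one-node block that remains coupled to a second block. Neither his flux breaking discretization nor an isolated one-node Hamiltonian was shown to have a non-zero DOS.

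The accepted law at the weakly disordered critical point is $\rho(E)\sim|E|\ln(1/|E|)$. Simulations of a network model [7] support it over a range of energies and find a finite DOS in the insulating phases. They also show an unexplained saturation at the transition at the lowest energies. Rare fluctuations have been proposed as a source of zero-energy states for massive Dirac fermions [8], in three dimensions [9] and in lattice gauge theory [10].

The established rigorous lower bounds [4,11] use that all eigenvalues move in the same direction when the potential is raised. This fails in class D, where the mass moves the eigenvalues $\pm E$ in opposite directions. Moreover, the rest of the system acts on a finite region through a self-energy that may diverge as $E\to0$. A divergent self-energy could make the determinant insensitive to the masses in that region, so that no local fluctuation would produce a zero mode.

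In the following it is shown that any such divergence can be screened by a suitable choice of finitely many masses. This leads to a lower bound on the DOS that needs neither monotonicity nor a sublattice symmetry. The theorem is stated in Sect. II, derived from the screening property in Sect. III, and completed in Sect. IV. Section V treats a single node.

## II. Discussion of the Model

The Hamiltonian on $\mathbb Z^2$ is
$$H=H_0+m\sigma_3 ,\qquad H_0=-\sigma_1H_0^T\sigma_1 ,$$
where $H_0$ is Hermitian, translation invariant and of finite range. The masses $m_x$ are independent and identically distributed. The DOS at $E=0$ with broadening $\epsilon>0$ is
$$\rho_\epsilon=\frac1\pi\Big\langle \mathrm{tr}\,\big[\epsilon(H^2+\epsilon^2)^{-1}\big]_{xx}\Big\rangle .$$

The constant spin rotation $(\sigma_1,\sigma_2,\sigma_3)\to(\sigma_1,\sigma_3,-\sigma_2)$ gives $H=iA$ with $A$ real and antisymmetric. With $J=i\sigma_2$ one can write
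$$A=J(m+t),\qquad (t\psi)(x)=\sum_v t_v\,\psi(x+v),$$
where the $t_v$ are real $2\times2$ matrices. Antisymmetry means that $t_{-v}$ is the adjugate of $t_v$. For invertible $t_v$ it is therefore a multiple of $t_v^{-1}$.

Let $V=\{v\ne0:t_v\ne0\}$. Two sites are *neighbors* if their difference lies in $V$. A path $\omega$ with steps $v_1,\dots,v_n\in V$ has the amplitude $t(\omega)=t_{v_1}\cdots t_{v_n}$. Three conditions are imposed.

- **(A)** $V$ generates $\mathbb Z^2$.
- **(B)** $t_v$ is invertible for every $v\in V$.
- **(C)** The amplitudes of the closed paths through the origin have no common real eigenvector.

Once these conditions hold, they are preserved by small changes of the $t_v$, $v\in V$, and by the addition of any further invertible hops.

**Theorem.** *Assume (A)–(C). There are positive constants $M,N,c$, depending only on $H_0$, with the following property. If $m_x$ has a probability density that is at least $p_0$ on $[-M,M]$, then*
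$$\rho_\epsilon\ge c\,p_0^{\,N}\qquad\text{for all }0<\epsilon\le1. \tag{1}$$

A Gaussian with mean $\mu$ and variance $g$ allows $p_0=(2\pi g)^{-1/2}e^{-(M+|\mu|)^2/2g}$. Thus $\liminf_{\epsilon\to0}\rho_\epsilon>0$ for all $\mu$ and all $g>0$, and
$$\rho_\epsilon\ge e^{-C(1+\mu^2)/g}\qquad(g\le1). \tag{2}$$

The Hamiltonians of Ref. [6] have $H_0=i\nabla_1\sigma_1+i\nabla_2\sigma_2$ with real antisymmetric difference operators $\nabla_j$. Then each $t_v$ is a real combination of $\gamma_1=-\sigma_3$ and $\gamma_2=\sigma_1$. It is a multiple of a reflection, so (B) holds automatically.

If (A) holds and (C) fails for such a model, the hopping maps a family of lines $\ell_x\subset\mathbb R^2$ into each other. The reflections in these lines commute with $t$ and anticommute with $J$, and hence they anticommute with $H$. Thus, given (A), *the theorem covers every choice of $\nabla_j$ without an additional on-site chiral symmetry.*

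The flux breaking discretization of Ref. [6] has the dispersion
$$E^2=\sum_j(\sin k_j+\sin2k_j)^2$$
and $t_{e_j}=t_{2e_j}=\gamma_j/2$. The closed path with steps $e_j,e_j,-2e_j$ has the amplitude $-\gamma_j/8$. Since $\gamma_1$ and $\gamma_2$ share no eigenvector, (1) and (2) apply.

## III. Lower Bound for the Density of States

Let $P$ be the convex hull of $V$, a centrally symmetric polygon. A *polygon of size $n$* is a set $S=(x_0+nP)\cap\mathbb Z^2$ with $x_0\in\mathbb Z^2$. Its boundary layer is $\partial S=S\setminus(x_0+(n-1)P)$. Only sites of $\partial S$ can have neighbors outside $S$.

A *self-energy* of $S$ is a real antisymmetric matrix supported on $\partial S\times\partial S$. The restriction of $A$ to $S$ is denoted by $A_S$. All constants below depend only on $H_0$.

**Lemma 1 (screening).** *There is a polygon $Q$ with the following property. For every sequence $\Sigma_\nu$ of self-energies of $Q$ there are a subsequence, a polygon $S\subset Q$ and fixed masses on $Q\setminus S$ such that the block of $A_Q+\Sigma_\nu$ on $Q\setminus S$ is invertible, and its Schur complement is $A_S+\Sigma'_\nu$ with bounded $\Sigma_\nu'$.*

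The lemma is proved in Sect. IV. Here the theorem is derived from it.

### A. An inequality for Pfaffians

Let $N=|Q|$, and let $[f]$ denote the integral of $f$ over the masses $(m_x)_{x\in Q}\in[0,1]^N$. The Pfaffian $Z=\mathrm{Pf}(A_Q+\Sigma)$ is affine in each mass. There is a constant $\kappa$ such that, for every self-energy $\Sigma$,
$$[Z^2]\le\kappa\sum_{x\in Q}\big[(\partial Z/\partial m_x)^2\big]. \tag{3}$$

Suppose that (3) fails. These polynomials lie in a finite-dimensional space, so there is a sequence $\Sigma_\nu$ for which $Z_\nu/[Z_\nu^2]^{1/2}$ converges coefficientwise to a non-zero constant. Fix the masses on $Q\setminus S$ according to Lemma 1. The normalized Pfaffian becomes
$$c_\nu\,\mathrm{Pf}(A_S+\Sigma'_\nu),$$
where $c_\nu$ does not depend on the masses in $S$. The second factor has bounded coefficients, and its coefficient of $\prod_{x\in S}m_x$ is $\pm1$. Convergence to a constant forces $c_\nu\to0$. Then the limit is zero, which is a contradiction.

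### B. Integration over one mass

Take a finite box $\Lambda\supset Q$ and fix arbitrary masses outside $Q$. Put
$$G=(A_\Lambda+\epsilon)^{-1},\qquad D=\det(A_\Lambda+\epsilon),$$
and let $D_x$ be the same determinant with the site $x$ deleted. The symmetric part of $G$ is $\epsilon(H_\Lambda^2+\epsilon^2)^{-1}$, so $\mathrm{tr}\,G_{xx}/\pi$ is the local DOS.

The Schur complement formula gives $(G_{xx})^{-1}=Y+(m_x-\xi)J$. Here $Y$ is symmetric and positive definite, and neither $Y$ nor the real number $\xi$ depends on $m_x$. With $\eta=\sqrt{\det Y}$,
$$\frac D{D_x}=(m_x-\xi)^2+\eta^2,\qquad 
\mathrm{tr}\,G_{xx}=\frac{\mathrm{tr}\,Y}{(m_x-\xi)^2+\eta^2}\ge\frac{2\eta}{(m_x-\xi)^2+\eta^2}.$$
If $D/D_x\le K^2$ at $m_x=0$, then $|\xi|\le K$ and $\eta\le K$. In that case
$$\int_{-2K}^{2K}\mathrm{tr}\,G_{xx}\,dm_x\ge4\arctan(K/\eta)\ge\pi . \tag{4}$$

### C. Proof of the theorem

Expansion in principal minors gives
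$$D=\sum_T\epsilon^{|T|}\,(\mathrm{Pf}\,A_{\Lambda\setminus T})^2, \tag{5}$$
where $T$ runs over sets of deleted indices (site and spinor component). Pfaffians of odd order are zero.

Let $D^0$ be the sum of the terms in which $T$ contains no index of $Q$. In such a term the indices outside $Q$ can be eliminated. The Pfaffian is then a constant multiple of some $\mathrm{Pf}(A_Q+\Sigma)$, or a limit of such multiples if the outer block is singular. Differentiation with respect to $m_x$ deletes the site $x$, so (3) and (5) give
$$[D^0]\le\kappa\sum_{x\in Q}[D_x]. \tag{6}$$
The terms of (5) in which $T$ contains a given index $\alpha$ add up to $\epsilon DG_{\alpha\alpha}$. Therefore
$$D-D^0\le\epsilon D\sum_{x\in Q}\mathrm{tr}\,G_{xx}. \tag{7}$$

By the equivalence of norms in finite dimension, there is a $C_0$ such that $\sup_{[0,1]^N}f\le C_0[f]$ for all non-negative polynomials of degree at most two in each mass. Set $K^2=4C_0\kappa N$ and $M=\max(1,2K)$. There are two cases.

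If $[D^0]<[D]/2$, then (7) gives $\big[\sum_x\mathrm{tr}\,G_{xx}\big]\ge1/(2C_0\epsilon)\ge1/(2C_0)$.

If $[D^0]\ge[D]/2$, then (6) gives a site $x$ with $[D]\le2\kappa N[D_x]$. The subset of the cube where $D_x\ge[D_x]/2$ has measure at least $1/(2C_0)$, and its definition does not involve $m_x$. On this subset $D/D_x\le K^2$, so (4) applies.

In both cases
$$\int_{[-M,M]^N}\sum_{x\in Q}\mathrm{tr}\,G_{xx}\;\prod_{y\in Q}dm_y\ge\frac1{2C_0},$$
uniformly in $\Lambda$, in $\epsilon\le1$ and in the masses outside $Q$. The disorder average of the sum is thus at least $p_0^N/(2C_0)$.

As $\Lambda\uparrow\mathbb Z^2$ the resolvents converge strongly, and they are bounded by $1/\epsilon$. Translation invariance then yields (1) with $c=1/(2\pi C_0N)$. ∎

## IV. Screening of the Self-Energy

The divergent part of a self-energy can be viewed as a set of zero modes attached to $\partial S$. They will be removed in pairs by connecting them through thin wires, in analogy with the augmenting paths of matching theory [12]. Condition (C) ensures that a wire can be chosen with a non-zero amplitude.

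A path is called *induced* if its sites are distinct and only consecutive sites are neighbors.

### A. Rotation of the spinor

Let $\theta$ be a linear functional that does not vanish anywhere on $V$ and attains its maximum $h$ on $V$ at a unique $v$. A path is *rising* if

- all its steps have $\theta>0$,
- its first and last steps are $v$, and
- one of any two consecutive steps is $v$.

Non-consecutive sites of a rising path differ in $\theta$ by more than $h$, so the path is induced. A concatenation of rising paths is rising.

**Lemma 2.** *There is a $d\in\mathbb Z^2$ such that, for every non-zero row vector $s$, the vectors $s\,t(\omega)$ span $\mathbb R^2$ as $\omega$ runs over the rising paths from $0$ to $d$.*

*Proof.* The displacements of rising paths form a semigroup $\Gamma$. It contains $v$, and it contains $2v+u$ for every $u\in V$ with $\theta(u)>0$. By (A) it generates $\mathbb Z^2$ as a group. Consequently every finite set has a translate inside $\Gamma$.

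A non-scalar $2\times2$ matrix has at most two eigenlines. By (C), finitely many closed paths therefore suffice to exclude a common eigenvector. Translate them so that their set of sites $F$ lies in $\Gamma$. Then choose $d$ with $d-y-v\in\Gamma$ for all $y\in F$.

Suppose that all $s\,t(\omega)$ lie on one line. Rising paths from $0$ to $y\in F$ have a common rising continuation to $d$. By (B) they all transport $s$ to the same line $\ell_y$.

Now let $y,y+u\in F$ with $u\in V$ and $\theta(u)>0$. Append the steps $u,v$ to a rising path ending at $y$, and the step $v$ to one ending at $y+u$. Both results are rising, end at $y+u+v$ and have a common continuation to $d$. Hence $\ell_yt_u=\ell_{y+u}$. The same relation holds for the reversed step, because $t_{-u}$ is a multiple of $t_u^{-1}$. The chosen closed paths then have a common eigenline, which is a contradiction. ∎

This finite family of paths will be called a *switch*. It contains at least two paths, so $\theta(d)>h$.

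### B. Wires

**Lemma 3.** *There is a constant $R$ such that the following holds for every sufficiently large polygon $S$. Let $p\ne q$ be sites of $\partial S$, let $s$ be a non-zero row vector and $s'$ a non-zero column vector. Then there is a set $W\subset S$ with $|W|>2$, called a wire, such that*

1. *$W\cap\partial S=\{p,q\}$, and $W$ lies within distance $R$ of the segment $[p,q]$;*
2. *exactly one path $\omega$ from $p$ to $q$ in $W$ visits every site of $W$ once;*
3. *$s\,t(\omega)\,s'\ne0$.*

*Proof.* Let $S=nP\cap\mathbb Z^2$. Two preparations are needed.

*Inward directions.* For fixed $L$ and $j_*$ and large $n$, every $p\in S$ admits a vertex $v$ of $P$ with
$$x+jv\in(n-j)P\qquad(x\in S,\ |x-p|\le L,\ 0\le j\le j_*). \tag{8}$$
To see this, describe $P$ by inequalities $\varphi\le1$, one for each edge. At most two edges of $nP$ lie within a fixed distance of $p$, and if there are two they are adjacent. Let $-v$ be a common vertex of the corresponding edges of $P$. For these edges $\varphi(x+jv)=\varphi(x)-j$. The other inequalities hold if the fixed distance is large compared with $L$ and $j_*$.

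*Bridges.* Fix two linearly independent functionals of the type used in Lemma 2. For any sites $x,y$, one of them or its negative satisfies $\theta(y-x)\ge c|y-x|$. For large $|y-x|$, place the corresponding switch so that it runs from a site $a$ nearest to the midpoint of $[x,y]$ to $a'=a+d$.

By (A), any segment between sites can be followed by a path at bounded distance. Go back from $a$ by a large fixed number of steps opposite to the first step of the switch, and then follow the segment to $x$. This gives a connected set $X\ni x,a$ on which $\theta\le\theta(a)$. In the same way one obtains a connected set $X'\ni a',y$ on which $\theta\ge\theta(a')$.

There are no neighbor pairs between $X$ and $X'$. The only neighbor pairs between $X\cup X'$ and the inner sites of a switch path are its first and last steps. For a constant $R_0$, the sets $X$ and $X'$ lie within $R_0$ of the respective halves of $[x,y]$, and the switch lies within $R_0$ of the midpoint.

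Choose $j_0$ so that the $R_0$-neighborhood of $(n-j_0)P$ lies in $(n-1)P$. By convexity, a bridge between two sites of $(n-j_0)P$ stays in $S\setminus\partial S$.

*Distant endpoints.* From each of $p$ and $q$ make $j_0$ steps in the direction given by (8). Join the ends of these two *leads* by a bridge. There is an $L$ such that, for $|p-q|\ge L$, each lead has no neighbor in the other lead, in the switch or in the opposite part of the bridge.

Take a shortest path $\omega_1$ from $p$ to $a$ within the union of its lead and $X$. Take likewise a shortest path $\omega_2$ from $a'$ to $q$. Shortest paths are induced. Hence $\omega_1$, any switch path and $\omega_2$ together form an induced path, whose set of sites has properties 1 and 2. By (B), the vectors $s\,t(\omega_1)$ and $t(\omega_2)s'$ are non-zero. Lemma 2 supplies a switch path with property 3.

*Nearby endpoints.* If $|p-q|<L$, use the vertex $v$ of (8) for both sites. Then $q-p\notin\mathbb Zv$, because otherwise (8) would put one of them in $(n-1)P$.

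The two vertices adjacent to $v$ lie on opposite sides of the line $\mathbb Rv$. One of them, $v'$, therefore admits a linear functional $\lambda$ with
$$\lambda(v)=0,\qquad\lambda(v')>0,\qquad\lambda(q)\ge\lambda(p).$$
Let $\varphi$ be the functional of the edge $[v,v']$. It satisfies $\varphi\le1$ on $V$, with equality only on this edge.

Let $j_2$ be a large constant and put $j_1=j_2+j_0$. The lead $p_0=p,p_1,\dots$ consists of $j_1+j_2$ steps $v$. The lead $q_0=q,q_1,\dots$ consists of $j_1$ steps $v$ followed by $j_2$ steps $v'$. By (8), both leads stay in $(n-1)P$ after their first site and end in $(n-j_0)P$. Each is induced, since all its steps have $\varphi=1$. They are disjoint by the properties of $\lambda$ and because $q-p\notin\mathbb Zv$.

The ends of the leads are a distance of order $j_2$ apart. Join them by a bridge and construct $\omega$ and $W$ as before.

The values of $\varphi$ show that only the last few sites of each lead can have neighbors in the bridge, their number being independent of $j_2$. The values of $\lambda$ and $\varphi$ show that $p_i$ and $q_{i'}$ can be neighbors only for $i,i'<l$, where $l-j_1$ is a constant independent of $j_2$. For large $j_2$, therefore, $W$ contains both leads beyond the index $l$. The only non-consecutive neighbors in $\omega$ are pairs $p_i,q_{i'}$ with $i,i'<l$.

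It remains to verify property 2. Every site of $W$ other than $p_0,\dots,p_l$ and $q_0,\dots,q_l$ has exactly two neighbors in $W$. A path from $p$ to $q$ through all sites must thus contain the whole stretch of $\omega$ between $p_l$ and $q_l$. What is left are two disjoint paths from $\{p,q\}$ to $\{p_l,q_l\}$.

Together these two paths have $2l$ steps and increase $\varphi$ by $2l$. Every step therefore lies on $[v,v']$, where $\lambda\ge0$ with equality only at $v$. A step from $q_i$ to the other lead would change $\lambda$ by $\lambda(p)-\lambda(q_i)\le0$. It would have to be $v$, with $q_i=q+iv$, and this contradicts $q-p\notin\mathbb Zv$. Hence the two paths are the leads themselves. ∎

The lemma is used as follows. Let $\Sigma$ be any real antisymmetric matrix supported on $\{p,q\}$, and expand
$$G^W=(A_W+\Sigma)^{-1}=(m+t+J^{-1}\Sigma)^{-1}J^{-1}$$
in powers of the $1/m_x$. The monomial $\prod_{x\in W}m_x^{-1}$ arises only from walks that visit each site of $W$ once. It does not occur in $G^W_{qq}$, and its coefficient in $G^W_{pq}$ is $\pm t(\omega)J^{-1}$.

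Now let $f,f'$ be spinor fields supported on $\partial S$ with
$$f(p)\ne0,\qquad f'(p)=0,\qquad f'(q)\ne0. \tag{9}$$
Choose $W$ for $s=f(p)^T$ and $s'=J^{-1}f'(q)$. Then, *for every such $\Sigma$*,
$$f^TG^Wf'\not\equiv0\quad\text{as a function of the masses on }W. \tag{10}$$
If instead $f(p)$ and $f'(p)$ are linearly independent, (10) holds with the one-site wire $W=\{p\}$.

### C. Removal of the divergent modes

A sequence of self-energies of $S$ has *order $k$* if $k$ of its singular values diverge and the others stay bounded. Every sequence has a subsequence with an order, and $k$ is even and at most $2|S|$. Passage to subsequences is understood from now on.

The normal form of real antisymmetric matrices gives
$$\Sigma_\nu=\Sigma^0_\nu+B_\nu E_\nu^{-1}B_\nu^T .$$
Here $\Sigma^0_\nu\to\Sigma^0$, the matrices $E_\nu\to0$ are antisymmetric of size $k$, and $B_\nu\to B$ has $k$ orthonormal columns. Both $\Sigma^0_\nu$ and the columns of $B_\nu$ are supported on $\partial S$. Thus $A_S+\Sigma_\nu$ is the Schur complement of $E_\nu$ in the convergent sequence
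$$\mathcal A_\nu=\begin{pmatrix}E_\nu&B_\nu^T\\-B_\nu&A_S+\Sigma^0_\nu\end{pmatrix}
\longrightarrow\mathcal A=\begin{pmatrix}0&B^T\\-B&A_S+\Sigma^0\end{pmatrix}.$$
The $k$ auxiliary coordinates are identified with the range $\mathcal K$ of $B$, a space of spinor fields on $\partial S$.

**Lemma 4.** *Let $W_1,\dots,W_j$ be disjoint wires with no neighbor pairs between different wires. Let $W_i$ be chosen as in (10) for $f_i,f_i'\in\mathcal K$, and assume that $f_i$ and $f'_i$ vanish at the endpoints of $W_1,\dots,W_{i-1}$. Let $S'\subset S\setminus\partial S$ be a polygon disjoint from the wires. Then the masses on $U=S\setminus S'$ can be fixed so that elimination of $U$ leaves a sequence of self-energies of $S'$ of order at most $k-2j$.*

*Proof.* Restrict $\mathcal A$ to the blocks $\{f_i,f'_i,W_i\}$, $i=1,\dots,j$. Up to a sign, the Pfaffian of the first block is
$$\mathrm{Pf}\big(A_{W_1}+\Sigma^0|_{W_1}\big)\;f_1^TG^{W_1}f_1' .$$
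By (10) it is non-zero for suitable masses on $W_1$.

This block is coupled to the later ones only at the endpoints of their wires. Its elimination merely changes the self-energy on these endpoints. Since (10) holds for every self-energy, the argument can be repeated, and the whole restricted matrix is invertible for suitable masses.

It stays invertible when the remaining sites of $U$ are added with sufficiently large masses. The restriction of $\mathcal A$ to $\mathcal K$ and $U$ then has a kernel of dimension at most $k-2j$.

The masses with this invertibility property form a non-empty open set. They can therefore be chosen outside the countably many hypersurfaces on which the $U$ block of some $A_S+\Sigma_\nu$ is singular. The corresponding blocks of $\mathcal A_\nu$ are then invertible, and at most $k-2j$ singular values of their inverses diverge. Their coupling to $S'$ consists of fixed hopping terms supported on $\partial S'$. The claim follows from the Schur complement formula. ∎

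*Proof of Lemma 1.* Lemma 4 is applied repeatedly, in two ways.

*Many modes.* Assign each site of $\partial S$ to an edge whose inequality for $(n-1)P$ it violates. Order the sites edge by edge, and along each edge by their projection on it. The *leading site* of a non-zero $f\in\mathcal K$ is the first site at which it does not vanish. By Gaussian elimination, at least $k/2$ different leading sites occur.

A fixed fraction of them belongs to one edge. The layer has bounded thickness, so a fixed fraction of those can be selected with projections spaced by a large constant. Group the selected sites into consecutive pairs $p_i<q_i$, and take $f_i,f_i'$ with leading sites $p_i,q_i$. These fields satisfy (9) and the vanishing condition of Lemma 4.

By property 1 of Lemma 3, the wires are mutually separated and stay within a bounded distance of the edge. One can take for $S'$ the concentric polygon of size $n-C_1$. Hence there are constants $k_0$ and $c_1>0$ such that a step
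$$(n,k)\to(n-C_1,k'),\qquad k'\le(1-c_1)k, \tag{11}$$
is possible whenever $k\ge k_0$ and $n$ is large.

*Few modes.* Let $k\ge2$, and choose a site $p$ at which some $f\in\mathcal K$ is non-zero. If the values of $\mathcal K$ at $p$ span $\mathbb R^2$, use the one-site wire. Otherwise there is a non-zero $f'\in\mathcal K$ vanishing at $p$, and (9) holds for some $q$.

In either case the wire lies within distance $R$ of a straight line. Put the center of $S$ at the origin. Choose a unit functional that is constant and non-positive on this line, and a vertex $u$ maximizing it on $P$. For large $n$ the polygon $S'=(\lfloor2n/3\rfloor u+\lfloor n/4\rfloor P)\cap\mathbb Z^2$ lies in $S\setminus\partial S$ and avoids the wire. This gives a step
$$(n,k)\to(\lfloor n/4\rfloor,k'),\qquad k'\le k-2. \tag{12}$$

Start with a polygon $Q$ of size $n_0$, for which $k=O(n_0^2)$. After $O(\ln n_0)$ steps (11) the order is below $k_0$. At most $k_0/2$ steps (12) then reduce it to zero. If $n_0$ is large enough, depending only on $H_0$, all polygons that occur are large enough for these steps. Successive Schur complements combine into a single one, and order zero means that the self-energy is bounded. ∎

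## V. Model with a Single Node

All nodes except the one at $k=0$ are removed by a Wilson term,
$$H_0=i\nabla_1\sigma_1+i\nabla_2\sigma_2+r(\Delta-2)\sigma_3,\qquad r\ne0,$$
where $i\nabla_j$ and $\Delta$ have the symbols $-\sin k_j$ and $\cos k_1+\cos k_2$. The hopping matrices are $t_{\pm e_j}=(r\pm\gamma_j)/2$. Thus (A) holds, and (B) holds for $r\neq\pm1$.

Up to scalars, the amplitudes of closed paths form the commutator subgroup of the group generated by $t_{e_1}$ and $t_{e_2}$. This subgroup is normal. It contains a non-scalar matrix, because $t_{e_1}t_{e_2}$ and $t_{e_2}t_{e_1}$ are not proportional for $r\ne0$. It therefore has at most two common eigenlines, and $t_{e_1},t_{e_2}$ permute them.

Any such line would be fixed by
$$t_{e_j}^2=\tfrac14(r^2+1+2r\gamma_j),\qquad j=1,2 .$$
This is impossible, so (C) holds.

Consequently (1) and (2) hold for every $r\ne0,\pm1$. No coupling to a second block is needed. Since the mean mass is arbitrary, the bound includes the transition between the two insulators, wherever the disorder shifts it.

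## VI. Conclusions

Breaking the sublattice symmetry does not make the average DOS of lattice Dirac fermions with a Gaussian mass vanish at $E=0$. The robustness conjectured in Ref. [6] holds for the DOS of all discretizations satisfying (A)–(C), at every disorder strength. There is also no critical mean mass beyond which this DOS vanishes.

In particular, the law $\rho(E)\sim|E|\ln(1/|E|)$ cannot persist down to $E=0$ in these models. The bound (2) is smaller than every power of $g$, so it does not conflict with the perturbative RG at higher energies. It shows that non-perturbative fluctuations prevent the DOS from vanishing. This is one of the explanations considered for the saturation seen in Ref. [7], although the network model simulated there is not itself covered by the theorem.

The result has three limitations. First, a non-zero DOS does not imply a metal, and nothing has been proved about transport. Second, the constants are not explicit, and the mass distribution must cover a sufficiently wide interval. Some condition of this kind is necessary, since bounded disorder smaller than a gap leaves the gap open. Third, singular hopping matrices are excluded, among them the special value $r=1$ used in Ref. [6], as are the chiral models that violate (C).

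## References

[1] Vik. S. Dotsenko and Vl. S. Dotsenko, Adv. Phys. **32**, 129 (1983).

[2] A. Altland and M. R. Zirnbauer, Phys. Rev. B **55**, 1142 (1997).

[3] T. Senthil and M. P. A. Fisher, Phys. Rev. B **61**, 9690 (2000).

[4] K. Ziegler, Nucl. Phys. B **285**, 606 (1987); K. Ziegler, M. H. Hettler and P. J. Hirschfeld, cond-mat/9703047.

[5] M. Bocquet, D. Serban and M. R. Zirnbauer, Nucl. Phys. B **578**, 628 (2000), cond-mat/9910480.

[6] K. Ziegler, *Dirac Fermions on a Two-Dimensional Lattice and the Intermediate Metallic Phase*, cond-mat/0004318.

[7] A. Mildenberger, F. Evers, A. D. Mirlin and J. T. Chalker, Phys. Rev. B **75**, 245321 (2007), cond-mat/0610700.

[8] S. Villain-Guillot, G. Jug and K. Ziegler, cond-mat/9908318.

[9] R. Nandkishore, D. A. Huse and S. L. Sondhi, Phys. Rev. B **89**, 245110 (2014); see also J. H. Wilson, arXiv:2609.30372.

[10] M. Golterman and Y. Shamir, hep-lat/0306002.

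[11] F. Wegner, Z. Phys. B **44**, 9 (1981); P. D. Hislop and P. Müller, Proc. Amer. Math. Soc. **136**, 2887 (2008).

[12] L. Lovász and M. D. Plummer, *Matching Theory* (North-Holland, Amsterdam, 1986).
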